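\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\x}{\times}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\cc}{\mathcal C}
\newcommand{\dc}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\te}{\tilde e}
\newcommand{\ti}{\tilde\imath}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ob}{\mathop{\mathrm{Ob}}\nolimits}

\begin{document}

\title[Tangles with flat connections]{A short construction of the invariants
of tangles with flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashaev and Reshetikhin associate to a ribbon $G$-category a functor on
colored tangle diagrams, and hence invariants of tangles with flat connections
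in their complements. We give a short proof of their theorem, in which all
second and third Reidemeister moves are cases of one naturality identity. We
also determine exactly which axioms the theorem requires.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Jones polynomial \cite{J} and its relatives are values of a functor from
colored tangles to a ribbon category \cite{RT,T1}. Turaev extended this
functor to tangles with a representation of the fundamental group of the
complement \cite{T2}; see also \cite{TV2}. Motivated by quantum groups at roots
of unity, Kashaev and Reshetikhin allowed the braiding to change the colors of
both strands. Their main result \cite[Theorem 3]{KR} is that a ribbon
$G$-category $\cc$ receives a functor $\Phi$ from the category of
$\cc$-colored diagrams.

For the proof, \cite{KR} refers to the case of ordinary framed tangles, which
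is treated in \cite{T1} by generators and relations. The closest later result
is due to Blanchet, Geer, Patureau-Mirand and Reshetikhin \cite{BGPR}; see also
\cite[Theorem 2.19]{M} and the earlier paper \cite{KR1}. It uses a generating
set of oriented Reidemeister moves, and it takes as hypotheses the Yang--Baxter
equation and the fact that the sideways crossings are mutually inverse. To
apply it to a $G$-category one must first derive these identities.

In this paper a crossing is not turned until both strands point upward. We
look only at the overstrand, and evaluate every crossing, positive or negative,
by the braiding itself. A second or third Reidemeister move, with any
orientations, slides an overstrand across a piece of the diagram, so invariance
under it is the naturality of the braiding in its second argument. The
existence of $\Phi$ then requires no presentation of the tangle category, no
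generating set of oriented moves, and no computation with inverse or sideways
crossings. That a negative crossing goes to the inverse braiding comes out as
a consequence.

The convention for crossings is borrowed from the graphical calculus of the
Drinfeld center \cite{TV1,Ki}, and the link between naturality and the
Yang--Baxter equation is classical \cite{JS}. Labels on regions are familiar
from shadow colorings and from the Dehn presentation of a knot group. We quote
two results: planar isotopy invariance in a pivotal category, which involves no
crossings, and, in section~\ref{s-inv}, Reidemeister's theorem.

One point about the statement needs care. Two conditions which belong to
Turaev's notion of a ribbon category are left implicit in \cite{KR}: the change
of colors preserves the structure morphisms, and the left and right curls
agree. We write them out. Each follows from the conclusion of the theorem, and
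if either is omitted the theorem is false. Thus we prove it for every category
for which it holds.

Sections~\ref{s-cat} and~\ref{s-diag} contain the definitions and describe how
a strand recolors a diagram. The theorem is proved in section~\ref{s-phi}. In
section~\ref{s-inv} we pass from diagrams to tangles with flat connections. In
section~\ref{s-nec} we show that the two conditions are necessary.

\section{Ribbon $G$-categories}\label{s-cat}

\subsection{Braided $G$-categories}\label{ss-ax}

Let $G$ be a braided group; it will serve only as a grading. Let $\cc$ be a
strict rigid monoidal category, with duality morphisms
$e_X\colon X^*\ot X\to\one$ and $i_X\colon\one\to X\ot X^*$. Suppose that it has
a multiplicative degree $\pi\colon\Ob(\cc)\to G$, and that morphisms connect
only objects of equal degree. The axioms of \cite[section 3.1]{KR} ask for the
following data. Here and below, tensor factors are ordered so that the
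compositions are defined.

\begin{itemize}
\item An invertible functor $B\colon\cc\x\cc\to\cc\x\cc$, lifting the braiding
of $G$, such that
\begin{equation}\label{mult}
\begin{aligned}
B(\id\x\ot)&=(\ot\x\id)(\id\x B)(B\x\id),\\
B(\ot\x\id)&=(\id\x\ot)(B\x\id)(\id\x B).
\end{aligned}
\end{equation}
\item Isomorphisms $c^{X,Y}\colon X\ot Y\to Y'\ot X'$, where $(Y',X')=B(X,Y)$.
They are natural, that is, $c\circ(f\ot g)=(g'\ot f')\circ c$ when
$B(f,g)=(g',f')$, and they satisfy
\begin{equation}\label{hex}
\begin{aligned}
c^{X,Y\ot Z}&=(\id\ot c^{X',Z})(c^{X,Y}\ot\id),\\
c^{W\ot X,Y}&=(c^{W,Y'}\ot\id)(\id\ot c^{X,Y}).
\end{aligned}
\end{equation}
\item A pivotal structure, that is, a monoidal natural isomorphism
$\mu_X\colon X\to X^{**}$.
\end{itemize}
We call such a $\cc$ a \emph{pivotal braided $G$-category}. We put $X^+=X$,
$X^-=X^*$, and
\[
\te_X=e_{X^*}(\mu_X\ot\id)\colon X\ot X^*\to\one,\qquad
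\ti_X=(\id\ot\mu_X^{-1})\,i_{X^*}\colon\one\to X^*\ot X .
\]

\subsection{The ribbon conditions}

\begin{defin}\label{d-rib}
A pivotal braided $G$-category is \emph{ribbon} if the following hold.

{\rm(a)} The functor $B$ preserves the structure. Namely, on objects it
satisfies the braid relation $B_{12}B_{23}B_{12}=B_{23}B_{12}B_{23}$, and if
$B(X,Y)=(Y',X')$, $B(X',Z)=(Z',X'')$ and $B(W,Y')=(Y'',W')$, then
\begin{align}
B(X',Y^*)&=(Y'^*,X), & B(X^*,Y')&=(Y,X'^*),\label{a1}\\
B(\id_X,f_Y)&=(f_{Y'},\id_X), & B(f_X,\id_{Y'})&=(\id_{Y'},f_{X'}),\label{a2}\\
B(\id_{X'},g_Y)&=(g_{Y'},\id_{X'}), & B(g_X,\id_Y)&=(\id_Y,g_{X'}),\label{a3}\\
B(\id_X,c^{Y,Z})&=(c^{Y',Z'},\id_{X''}), &
B(c^{W,X},\id_Y)&=(\id_{Y''},c^{W',X'}),\label{a4}
\end{align}
for $f\in\{i,\te\}$ and $g\in\{e,\ti\}$.

{\rm(b)} The two positive curls agree: if $B(U,Y)=(V,Y)$ and $B(Z,U)=(Z,V)$,
then
\[
(\id_V\ot\te_Y)(c^{U,Y}\ot\id)(\id_U\ot i_Y)
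=(e_Z\ot\id_V)(\id\ot c^{Z,U})(\ti_Z\ot\id_U).
\]
\end{defin}

From now on, until section~\ref{s-nec}, $\cc$ is ribbon. By \eqref{a2} and
\eqref{a3} we have $B(X,\one)=(\one,X)$ and $B(\one,X)=(X,\one)$. By
\eqref{hex} the isomorphisms $c^{X,\one}$ and $c^{\one,X}$ are then idempotent,
so they are identities.

For fixed $Y$, the map $r_Y\colon X\mapsto X'$ is a bijection of $\Ob(\cc)$.
Indeed, \eqref{a1} gives $r_{Y^*}r_Y=\id$ and $r_{Y^{**}}r_{Y^*}=\id$, so
$r_{Y^*}$ is invertible with inverse $r_Y$. In the same way $Y\mapsto Y'$ is a
bijection for fixed $X$.

\section{The category of $\cc$-diagrams}\label{s-diag}

\subsection{Colorings}

Diagrams of oriented tangles are drawn in the strip $\mathbb R\x[0,1]$ and are
read from bottom to top. The crossings divide a diagram into edges, and the
diagram divides the strip into regions. The left and right sides of a strand
are determined by its orientation.

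A \emph{$\cc$-diagram} has an object of $\cc$ on each edge, subject to one rule
at each crossing. Let $X_l,X_r$ be the colors of the overstrand to the left and
to the right of the understrand. Let $Y_l,Y_r$ be the colors of the understrand
to the left and to the right of the overstrand (Fig.~\ref{f-cross}). The rule is
\begin{equation}\label{rule}
B(X_l,Y_r)=(Y_l,X_r).
\end{equation}
When both strands point upward, this says that $B$ takes the bottom colors to
the top colors at a positive crossing, and the top colors to the bottom colors
at a negative one, as in \cite{KR}.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.85,>=stealth,thick]
\draw[->] (1,-1)--(-1,1);
\draw[white,line width=7pt] (-0.5,-0.5)--(0.5,0.5);
\draw[->] (-1,-1)--(1,1);
\node[below] at (-1,-1) {$X_l$}; \node[below] at (1,-1) {$Y_r$};
\node[above] at (-1,1) {$Y_l$};  \node[above] at (1,1) {$X_r$};
\node at (-0.8,0) {$a$}; \node at (0,-0.8) {$b$};
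\node at (0,0.8) {$b'$}; \node at (0.8,0) {$d$};
\begin{scope}[xshift=5cm]
\draw[->] (-1,1)--(1,-1);
\draw[white,line width=7pt] (-0.5,-0.5)--(0.5,0.5);
\draw[->] (-1,-1)--(1,1);
\node[below] at (-1,-1) {$X_r$}; \node[below] at (1,-1) {$Y_r$};
\node[above] at (-1,1) {$Y_l$};  \node[above] at (1,1) {$X_l$};
\node at (0,0.8) {$a$}; \node at (0.8,0) {$b$};
\node at (-0.8,0) {$b'$}; \node at (0,-0.8) {$d$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{A positive and a negative crossing in standard position.}
\label{f-cross}
\end{figure}

By the bijections noted above, the colors of two adjacent edges at a crossing
can be chosen freely and determine the other two. The identities \eqref{a1} say
that \eqref{rule} survives if one of the strands is reversed and its colors are
replaced by their duals. We call this the \emph{reversal property}.

\subsection{The category $\dc(\cc)$}

The objects of $\dc(\cc)$ are words $u=(\e_1,X_1)\cdots(\e_n,X_n)$. A letter
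records the orientation ($+$ for upward) and the color of a boundary edge. We
write $\val u=X_1^{\e_1}\ot\dots\ot X_n^{\e_n}$ and $\pi(u)=\pi(\val u)$.

The morphisms are $\cc$-diagrams up to planar isotopy and framed Reidemeister
moves. These are the second and third moves, with all orientations, and the
exchange of a positive curl on the right of a strand for a positive curl on the
left. The two sides of a move are $\cc$-diagrams whose colors agree outside the
disc where the move takes place. Composition is stacking, the tensor product is
juxtaposition, and duality is given by nested cups and caps.

The \emph{elementary diagrams} are the vertical strands, the cups, the caps,
and the two crossings with both strands pointing upward. They generate
$\dc(\cc)$: turn all crossings upward and cut along horizontal lines.

The braiding $\s_{u,v}\colon uv\to v'u'$ is the diagram in which the strands of
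$u$ cross over those of $v$. Its coloring is determined by $u$ and $v$, and one
sets $B(u,v)=(v',u')$. For diagrams one sets $B(D,E)=(E',D')$, where $D'$ and
$E'$ are $D$ and $E$ with the colors they acquire when $D$ is pulled over $E$.
The basic case is that of one upward strand, which we now describe. We
abbreviate $(+,P)$ to $P$.

\subsection{Recoloring by a strand}

\begin{prop}\label{p-rec}
Let $D\colon u\to v$ be a $\cc$-diagram and $P$ an object. The regions of $D$
have unique labels $P_a\in\Ob(\cc)$ such that the leftmost region has label
$P$, and
\[
B(P_a,Y)=(Y',P_b)\quad\text{for some $Y'$}
\]
whenever an edge of color $Y$ has the region $a$ on its left and $b$ on its
right. The objects $Y'$ color a $\cc$-diagram $D'\colon u'\to v'$. If $P'$ is
the label of the rightmost region, then $B(P,u)=(u',P')$ and $B(P,v)=(v',P')$.
\end{prop}

\begin{proof}
Passing an edge changes the label by the bijection $r_Y$. The strip is simply
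connected, so it suffices to check consistency around a crossing. In
Fig.~\ref{f-cross} the two routes from $a$ to $d$ meet the colors $(X_l,Y_r)$
and $B(X_l,Y_r)$. The braid relation on the triple $(P_a,X_l,Y_r)$ says that
they give the same label at $d$, and that the new colors satisfy \eqref{rule}.
Along the bottom and the top of $D$, the relation defining the labels is the
rule \eqref{rule} for $\s_{P,u}$ and $\s_{P,v}$.
\end{proof}

Thus $B(\id_P,D)=(D',\id_{P'})$. An upward strand passing under $D$ is
described by the mirror image of this proposition: one starts from the
rightmost region and uses $B(X,P_b)=(P_a,X')$ for an edge of color $X$. By the
reversal property, a downward strand $(-,P)$ recolors a diagram in the same way
as $(+,P^*)$. The general pair $B(D,E)$ is obtained from these cases by
composition and by \eqref{mult}.

\subsection{Planar graphs}

Consider graphs in the strip \emph{without crossings}. Their edges are oriented
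and colored by objects. Their vertices are coupons, and a coupon whose bottom
and top sides read $u$ and $v$ is colored by a morphism $\val u\to\val v$. We
use the graphical calculus of pivotal categories in the following form; see
\cite{FY}, \cite[Chapter 2]{TV1} and \cite[section 2.6]{TV2}.

\begin{thm}\label{t-planar}
In a pivotal category, each such graph $\Gamma\colon u\to v$ has a value
$\val\Gamma\colon\val u\to\val v$. The value respects stacking and
juxtaposition. It is the identity on a vertical strand, one of $e,\te,i,\ti$ on
a cap or a cup, and the color on an upright coupon. It is invariant under
planar isotopies fixing the boundary, including those which rotate coupons.
\end{thm}

\section{The functor $\Phi\colon\dc(\cc)\to\cc$}\label{s-phi}

\begin{thm}\label{t-main}
For a ribbon $G$-category $\cc$ there is exactly one functor
$\Phi\colon\dc(\cc)\to\cc$ with the following properties.
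\begin{itemize}
\item It is strictly monoidal, and $\Phi(u)=\val u$ on objects.
\item It takes the caps with sources $(-,X)(+,X)$ and $(+,X)(-,X)$ to $e_X$ and
$\te_X$, and the cups with targets $(+,X)(-,X)$ and $(-,X)(+,X)$ to $i_X$ and
$\ti_X$.
\item It takes the positive crossing $(+,X)(+,Y)\to(+,Y')(+,X')$ to $c^{X,Y}$,
and the negative crossing $(+,Y')(+,X')\to(+,X)(+,Y)$ to $(c^{X,Y})^{-1}$.
\end{itemize}
This functor is rigid and $G$-braided: it preserves duality and degree,
$\Phi(\s_{u,v})=c^{\Phi u,\Phi v}$, and $B(\Phi\x\Phi)=(\Phi\x\Phi)B$.
\end{thm}

Uniqueness holds because the elementary diagrams generate. We prove existence
in sections~\ref{ss-val} and~\ref{ss-moves}, and the last assertion in
section~\ref{ss-br}.

\subsection{The value of a diagram}\label{ss-val}

Call a crossing \emph{standard} if its overstrand runs from bottom left to top
right (Fig.~\ref{f-cross}). Every crossing can be turned into this position. It
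is then a diagram $(+,X)(\delta,Y)\to(\delta,Y')(+,X')$, and
$B(X,Y^\delta)=(Y'^{\delta},X')$ by \eqref{rule} and the reversal property.
Replace it by a coupon colored by
\[
c^{X,Y^\delta}\colon X\ot Y^\delta\to Y'^{\delta}\ot X'.
\]
This turns a $\cc$-diagram $D$ into a planar graph, whose value we denote by
$\val D$. By Theorem~\ref{t-planar}, $\val D$ is invariant under planar isotopy
and respects composition and tensor product.

All crossings of $\s_{P,u}$ are standard. Hence \eqref{mult} and \eqref{hex}
give, for any word $u$,
\begin{equation}\label{cable}
B(P,\val u)=(\val{u'},P'),\qquad \val{\s_{P,u}}=c^{P,\val u}.
\end{equation}
Moreover, in the notation of Proposition~\ref{p-rec},
\begin{equation}\label{equiv}
B(\id_P,\val D)=(\val{D'},\id_{P'}).
\end{equation}
Indeed, this identity passes to compositions because $B$ is a functor, and to
tensor products by \eqref{mult}. Up to planar isotopy, $D$ is built from
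vertical strands, cups, caps and standard crossings. For these, \eqref{equiv}
is the left column of \eqref{a1}--\eqref{a4}, where \eqref{a4} is applied to
$c^{Y,Z^\delta}$.

\subsection{Reidemeister moves}\label{ss-moves}

By \eqref{equiv} and the naturality of $c$,
\[
c^{P,\val v}\,(\id_P\ot\val D)=(\val{D'}\ot\id_{P'})\,c^{P,\val u}.
\]
In view of \eqref{cable}, this says that the two diagrams in
Fig.~\ref{f-slide} have the same value:
\begin{equation}\label{slide}
\val{\s_{P,v}\circ(\id_P\ot D)}=\val{(D'\ot\id_{P'})\circ\s_{P,u}}.
\end{equation}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.8,>=stealth,thick]
\draw (0.6,0)--(0.6,3); \draw (1.4,0)--(1.4,3);
\draw[fill=white] (0.3,0.5) rectangle (1.7,1.2); \node at (1,0.85) {$D$};
\draw[white,line width=6pt] (-0.4,1.3) to[out=90,in=-90] (2.4,2.7);
\draw[->] (-0.4,0)--(-0.4,1.3) to[out=90,in=-90] (2.4,2.7)--(2.4,3);
\node[below] at (-0.4,0) {$P$}; \node[below] at (1,0) {$u$};
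\node[above] at (1,3) {$v'$}; \node[above] at (2.4,3) {$P'$};
\node at (3.75,1.5) {$\longleftrightarrow$};
\begin{scope}[xshift=5.5cm]
\draw (0.6,0)--(0.6,3); \draw (1.4,0)--(1.4,3);
\draw[fill=white] (0.3,1.8) rectangle (1.7,2.5); \node at (1,2.15) {$D'$};
\draw[white,line width=6pt] (-0.4,0.3) to[out=90,in=-90] (2.4,1.7);
\draw[->] (-0.4,0)--(-0.4,0.3) to[out=90,in=-90] (2.4,1.7)--(2.4,3);
\node[below] at (-0.4,0) {$P$}; \node[below] at (1,0) {$u$};
\node[above] at (1,3) {$v'$}; \node[above] at (2.4,3) {$P'$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Sliding an overstrand.}
\label{f-slide}
\end{figure}

In a second or third Reidemeister move, one strand lies over everything else in
the disc. By a planar isotopy, make the disc an upright rectangle in which this
strand runs from bottom left to top right. Put the endpoints lying to its right
on the bottom side, and those lying to its left on the top side. The move is
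now the one in Fig.~\ref{f-slide}. For a second move $D$ is a cup or a cap, and
for a third move it is a single crossing, in some position.

The colors also agree with those in the figure. The boundary colors of the
rectangle force the box on the right to have source $u'$ and target $v'$. Each
of its edges reaches the boundary of the box, so it is $D'$. Thus \eqref{slide}
proves invariance under all second and third moves. Invariance under the curl
move is condition (b).

Consequently $\Phi(D)=\val D$ is a monoidal functor on $\dc(\cc)$. It has the
required values on cups, caps and positive crossings by construction. The
negative crossing is inverse to the positive one in $\dc(\cc)$, so its value is
$(c^{X,Y})^{-1}$. This proves existence.

\subsection{Duality and braiding}\label{ss-br}

The functor $\Phi$ preserves degree by definition. It preserves duality because
it is monoidal and takes cups and caps to the duality morphisms of $\cc$.

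To prove $B(\Phi\x\Phi)=(\Phi\x\Phi)B$ we may assume, by functoriality and
\eqref{mult}, that one argument is a single vertical strand. By the reversal
property we may assume that this strand points upward. If it is the first
argument, the claim is \eqref{equiv}. If it is the second, the claim is the
mirror image of \eqref{equiv}, which follows by the same induction from the
right column of \eqref{a1}--\eqref{a4}.

By \eqref{hex}, it suffices to prove $\Phi(\s_{u,v})=c^{\Phi u,\Phi v}$ when $u$
is one letter. For $u=(+,X)$ this is \eqref{cable}. Let $u=(-,X)$, and write
$\s_{u,v}\colon(-,X)\,v\to w\,(-,X')$. Then \eqref{rule} shows that $\s_{X,w}$
has target $v\,(+,X')$. Pulling a cup over the strands of $v$ by second moves,
we see that $h=\Phi(\s_{u,v})$ satisfies
\[
(c^{X,\val w}\ot\id_{X'^*})(\id_X\ot h)(i_X\ot\id_{\val v})
=\id_{\val v}\ot i_{X'}.
\]
So does $h=c^{X^*,\val v}$, by \eqref{hex}, \eqref{a2} and the naturality of
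$c$. The equation determines $h$, since $c^{X,\val w}$ is invertible and $i_X$
is part of a duality. This completes the proof of Theorem~\ref{t-main}. \qed

\begin{rem}
The first framed move is often taken to be the cancellation of two opposite
curls. With that convention one states (b) in the corresponding form, and
nothing else in the proof changes.
\end{rem}

\section{Invariants of framed $G$-tangles}\label{s-inv}

\subsection{Factorizable groups}

Let $G$ be a group with subgroups $G_\pm$ such that each element has a unique
expression $g=g_+g_-^{-1}$. Any group has such a factorization, with
$G_+=\{1\}$. Let $G^*$ be the set $G$ with the group law
$g\star x=g_+xg_-^{-1}$, so that $(g\star x)_\pm=g_\pm x_\pm$ and
\begin{equation}\label{star}
(g\star x)\,g^{-1}=g_+xg_+^{-1},\qquad g^{-1}(g\star x)=g_-xg_-^{-1}.
\end{equation}
The braiding of $G^*$ takes $(x,y)$ to $(y',x')$, where
\begin{equation}\label{xy}
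y'=x_-yx_-^{-1},\qquad x'=(y'_+)^{-1}x\,y'_+ .
\end{equation}

\subsection{The invariant}

A \emph{$G$-tangle} is a framed oriented tangle $t\subset\mathbb R^2\x[0,1]$
together with a homomorphism $\rho$ from the fundamental group of its
complement to $G$. The base point lies far to the left, and $\rho$ represents
the holonomy of a flat connection. Isotopy classes of $G$-tangles are the
morphisms of a category $\mathcal T(G)$. Its objects are sequences of pairs
$(\e_j,g_j)$, where $g_j$ is the holonomy around the first $j$ endpoints.

Choose a diagram $D$ of $t$. For a region $a$, let $g_a$ be the holonomy of the
loop which travels above the tangle to $a$, descends through $a$, and returns
below the tangle. To an edge with the region $a$ on its left and $b$ on its
right, assign the unique element $x$ such that $g_b=g_a\star x$. This is the
coloring of \cite[section 2.4]{KR}, expressed through regions.

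\begin{thm}
Let $\cc$ be a ribbon $G^*$-category. Let $\{A_x\}_{x\in G}$ be objects with
$\pi(A_x)=x$ and $B(A_x,A_y)=(A_{y'},A_{x'})$, where $x',y'$ are given by
\eqref{xy}. Replacing each edge color $x$ by $A_x$ turns $D$ into a
$\cc$-diagram. Its image under $\Phi$ depends only on the isotopy class of
$(t,\rho)$, and this defines a functor $\mathcal T(G)\to\cc$.
\end{thm}

\begin{proof}
At a crossing as in Fig.~\ref{f-cross}, denote by $x,y,y',x'$ the elements on
the edges marked $X_l,Y_r,Y_l,X_r$. Then $g_b=g_a\star x$, $g_{b'}=g_a\star y'$
and $g_d=g_b\star y=g_{b'}\star x'$. Both $g_bg_a^{-1}$ and $g_dg_{b'}^{-1}$ are
the holonomy of the meridian of the overstrand, joined to the base point from
above. Hence
\[
g_bg_a^{-1}=g_dg_{b'}^{-1},\qquad\text{or equivalently}\qquad
g_a^{-1}g_{b'}=g_b^{-1}g_d .
\]
By \eqref{star}, these equalities read $x=y'_+x'(y'_+)^{-1}$ and
$y'=x_-yx_-^{-1}$. This is \eqref{xy}, so the objects $A_x$ satisfy
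\eqref{rule}.

By Reidemeister's theorem for framed tangles, an isotopy can be replaced by a
sequence of planar isotopies and framed moves inducing the same isomorphism of
fundamental groups; see \cite[Chapter I]{T1} and \cite[section 2.3]{BGPR}. Each
move takes place in a ball. If a region extends outside the disc of the move,
its loop can be chosen to avoid the ball. The colors outside the disc are
therefore unchanged, and Theorem~\ref{t-main} gives invariance.

Finally, the elements $g_a$ along the boundary are $1,g_1,g_2,\dots$, so the
boundary colors depend only on the source and the target. Gluing two
$G$-tangles does not change the elements $g_a$, so it stacks the
$\cc$-diagrams. Thus we obtain a functor.
\end{proof}

\section{Necessity of the ribbon conditions}\label{s-nec}

\subsection{The converse}

\begin{prop}
If the conclusion of Theorem~\ref{t-main} holds for a pivotal braided
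$G$-category, then this category is ribbon.
\end{prop}

\begin{proof}
Condition (b) is the invariance of $\Phi$ under the curl move. The braid
relation on objects says that a strand can be pulled over a crossing, which is
needed for $B$ to be defined on $\dc(\cc)$. The rest of (a) consists of special
cases of $B(\Phi\x\Phi)=(\Phi\x\Phi)B$. A pair of oppositely oriented strands
gives \eqref{a1}. An upward strand paired with a cup or a cap gives \eqref{a2}
and \eqref{a3}. An upward strand paired with a positive crossing gives
\eqref{a4}.
\end{proof}

\subsection{An example}

Neither condition follows from the other axioms, even for trivial $G$. Fix
$q,\lambda\in\mathbb C^\x$. Take $\mathbb Z^2$ as the set of objects, with
addition as the tensor product. Each object has endomorphisms $\mathbb C^\x$,
and there are no other morphisms. Put $X^*=-X$ and $e_X=i_X=1$. For $X=(n,w)$
and $Y=(m,v)$ put
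\[
B(X,Y)=\bigl((m,v+nm),\,(n,w-nm)\bigr),\qquad
c^{X,Y}=q^{\,mw-n\binom m2},\qquad \mu_X=\lambda^n,
\]
and let $B$ interchange the two scalars in a pair of morphisms. The identities
\eqref{mult} are immediate. The first identity in \eqref{hex} follows from
$\binom{m+k}2=\binom m2+\binom k2+mk$. The second holds because the exponent is
additive in $X$ and depends on $Y$ only through $m$. So this is a pivotal
braided category.

The right curl on $(n,w)$ has its loop colored by $(n,w-n^2)$, and the left
curl has its loop colored by $(n,w+n^2)$. The ratio of their values is
$\lambda^{2n}q^{-n^3}$. The two sides of the positive third move, with three
bottom colors equal to $(1,0)$, have the values $q\cdot q^{-1}\cdot1=1$ and
$q^{-1}\cdot1\cdot1=q^{-1}$.

For $(q,\lambda)=(1,2)$, condition (a) holds but the curl move fails. For
$(q,\lambda)=(-1,\sqrt{-1})$, condition (b) holds but the third move fails. In
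both cases no monoidal functor has the prescribed values on elementary
diagrams.

\section{Conclusion}

The existence of $\Phi$ rests on the single identity \eqref{slide} and on the
curl condition. The proof of \eqref{slide} uses one of the two identities
\eqref{mult}, one hexagon, naturality in one argument, and the left column of
\eqref{a1}--\eqref{a4}. The mirror images of these axioms are needed only to
show that $\Phi$ is $G$-braided.

As in \cite[Theorem 3]{KR}, the braiding here is defined on all pairs of
objects. We have not revisited the example of quantum $gl_2$ at a root of unity
given in \cite{KR}. Its braiding is defined only for generic pairs, and the
additional gauge arguments required in such a situation are developed in
\cite{BGPR}.

\end{document}
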